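\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\stable}{\mathbb{S}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\drop}{\mathbb{T}}
\newcommand{\bH}{\beta_{\mathrm{Hopf}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

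\begin{document}

\title[Synchronous periodic solutions at every gain]{Stability of synchronous slowly oscillating periodic solutions at every gain: a Thouless formula for delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider networks of identical delay differential equations with linear decay and monotone negative feedback, coupled through the feedback term.
Lipshutz and Lipshutz showed that, as the feedback gain tends to infinity, a Cassini oval in the plane of coupling eigenvalues decides the stability of the synchronous slowly oscillating periodic solution. They raised the question of what happens at all gains above the Hopf bifurcation.
We prove that at every gain the master stability function is the logarithmic potential of a probability measure carried by finitely many intervals of the positive axis, with masses quantized by the period.
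This gives a sharp obstruction to synchrony that is valid for all monotone feedbacks.
For odd saturating feedback, such as the hyperbolic tangent, we prove that every irreducible doubly nonnegative network (nonsingular, if there is no decay) has a stable synchronous oscillation at every gain, as does every irreducible network with sufficiently weak nonnegative coupling.
If in addition there is no decay, we determine the entire complex stability region and show that synchrony is linearly stable at all gains if and only if the nontrivial coupling eigenvalues satisfy $0<|\lambda|<1$ and $|\lambda|+\frac2\pi|\arg\lambda|\le1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Delayed negative feedback is a basic source of oscillation in neuronal and genetic circuits. When many such circuits interact, one would like to tell from the wiring of the network whether they can oscillate stably in unison. We study this question for the system of delay differential equations (DDEs)
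\begin{equation}\label{eq:net}
\dot x^j(t)=-\alpha x^j(t)+\beta\sum_{k=1}^nG^{jk}f(x^k(t-1)),\qquad j=1,\dots,n.
\end{equation}
Here $\alpha\ge0$ is the decay rate, $\beta>0$ is the gain, and $G$ is a \textbf{coupling matrix}, that is, a real matrix with all row sums equal to 1. Solutions with equal components are governed by
\begin{equation}\label{eq:scalar}
\dot x(t)=-\alpha x(t)+\beta f(x(t-1)).
\end{equation}
A periodic solution $p$ of \eqref{eq:scalar} is a \textbf{slowly oscillating periodic solution (SOPS)} if it has exactly two zeros in each minimal period, changes sign at both, and consecutive zeros are more than one unit apart. Its minimal period $\omega$ then exceeds 2. We call $(p,\dots,p)$ the \textbf{synchronous SOPS} of \eqref{eq:net}. We work with two classes of feedback.

\begin{ass}[Monotone feedback]\label{ass:M}
$f\in C^1(\R)$, $f(0)=0$ and $f'<0$.
\end{ass}

\begin{ass}[Saturating feedback]\label{ass:S}
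Assumption \ref{ass:M} holds, $f$ is bounded and of class $C^2$, and $h(\xi)=\xi f'(\xi)/f(\xi)$ is strictly increasing on $(-\infty,0)$ and strictly decreasing on $(0,\infty)$.
\end{ass}

Since $h(\xi)\to1$ as $\xi\to0$, Assumption \ref{ass:S} gives $0<h<1$ away from zero. It holds for $-\tanh$, for $-\arctan$, and for the asymmetric example in \cite[Remark 1.2]{LL}. The zero solution of \eqref{eq:scalar} loses stability at
\[
\bH=\frac{\sqrt{\alpha^2+\theta^2}}{|f'(0)|},\qquad\text{where }\theta\in[\pi/2,\pi)\text{ solves }\theta\cot\theta=-\alpha .
\]
Under Assumption \ref{ass:S}, an SOPS exists for every $\beta>\bH$ \cite{HT} and is unique up to translation \cite{Cao,Nussbaum}.

A periodic solution is \textbf{linearly stable} if its Floquet multiplier 1 is algebraically simple and all other multipliers lie in the open unit disc. It is then orbitally exponentially stable with asymptotic phase, whereas a multiplier outside the closed unit disc makes it unstable \cite[Chapter 10]{HVL}. For $\lambda\in\CC$, let $M_\lambda$ be the time-$\omega$ map of
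\begin{equation}\label{eq:eve}
\dot y(t)=-\alpha y(t)+\lambda\beta f'(p(t-1))\,y(t-1).
\end{equation}
Writing $\rho$ for the spectral radius, define the \textbf{master stability function} and the \textbf{stability region} by
\[
L(\lambda)=\frac1\omega\log\rho(M_\lambda),\qquad \stable=\{\lambda\in\CC:L(\lambda)<0\}.
\]
List the eigenvalues of $G$ with multiplicity as $\lambda_1=1,\lambda_2,\dots,\lambda_n$. The synchronous SOPS is linearly stable exactly when $p$ is linearly stable and $\lambda_2,\dots,\lambda_n\in\stable$ (Proposition \ref{prop:reduce}). The problem is therefore to find $\stable$, although in general neither $p$ nor $\omega$ is known explicitly.

Lipshutz and Lipshutz \cite{LL} solved this problem in the limit $\beta\to\infty$. For feedback with nonzero finite limits at $\pm\infty$ and a suitably decaying derivative, they proved that
\begin{equation}\label{eq:cassini}
\rho(M_\lambda)\longrightarrow\frac{|\lambda-\varrho_1|\,|\lambda-\varrho_2|}{(1-\varrho_1)(1-\varrho_2)},\qquad
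\varrho_{1,2}=\frac{e^{-\alpha}|f(\pm\infty)|}{|f(\infty)|+|f(-\infty)|},
\end{equation}
locally uniformly in $\lambda$. The limiting region is thus bounded by a Cassini oval. They derived stability criteria for several classes of networks, each valid above an unspecified gain. They concluded by conjecturing that, for monotone $f$, the Cassini condition guarantees stability for all $\beta>\bH$ \cite[Section 10]{LL}.

We treat monotone feedback without taking any limit. The logarithm of the right side of \eqref{eq:cassini} is, up to a constant, the potential of two point charges. We show that $L$ is a potential at every gain, and we use this structure to obtain stability criteria on the whole range $\beta>\bH$.

\subsection{Statements of main results}

There are four main results, arranged in order of increasing assumptions on \eqref{eq:scalar}. They are proved in Section \ref{sec:mainproofs}. We call an eigenvalue \textbf{dominant} if it is algebraically simple and all other points of the spectrum have smaller modulus.

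\subsubsection{Systems with general coupling}

The first result is an analogue, for the non-self-adjoint equation \eqref{eq:eve}, of the Thouless formula for Schr\"odinger operators.

\begin{theorem}\label{thm:1}
Suppose $\alpha\ge0$, $\beta>0$, $f$ satisfies Assumption \ref{ass:M}, and $p$ is an SOPS of period $\omega$. Then $L$ is finite and continuous, and there is a unique probability measure $N$ on $(0,\infty)$, with support bounded away from $0$, such that
\begin{equation}\label{eq:thouless}
L(\lambda)=-\alpha+\int\log\left|1-\frac\lambda s\right|dN(s),\qquad\lambda\in\CC.
\end{equation}
Moreover, the following hold:
\begin{itemize}
\item[(i)] $M_\lambda$ has a dominant eigenvalue for every $\lambda\notin(0,\infty)$.
\item[(ii)] If $s>0$ and $s\notin\supp N$, then $\omega N((0,s))$ is an integer. In particular, $\supp N$ has at most $\lceil\omega\rceil$ connected components.
\item[(iii)] If $s\in\supp N$ and $r>s$, then $L(r)\ge L(s)+\frac12\log(r/s)$.
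\end{itemize}
\end{theorem}

We call the components of $\supp N$ \textbf{bands}, and the components of $(0,\infty)\setminus\supp N$ \textbf{gaps}.

\begin{cor}\label{cor:geometry}
In the setting of Theorem \ref{thm:1}, $L(\lambda)$ increases strictly with $|\Im\lambda|$ when $\Re\lambda$ is fixed, and with $|\arg\lambda|$ when $|\lambda|>0$ is fixed. The region $\stable$ is bounded and has at most $\lceil\omega\rceil$ components. Each is a union of vertical segments centered on an interval of the real axis.
\end{cor}

\subsubsection{Systems with nonnegative coupling}

If $G$ has nonnegative off-diagonal entries, its eigenvalues lie in the half-plane $\Re\lambda\le1$. The second result describes this part of $\stable$. It assumes that $p$ is linearly stable, without which no network is. We write $L'(1)$ for the derivative along the real axis.

\begin{theorem}\label{thm:2}
In the setting of Theorem \ref{thm:1}, suppose $p$ is linearly stable. Then $1$ lies in a gap, $N((0,1))=2/\omega$, and the following hold:
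\begin{itemize}
\item[(i)] The interval $(0,1)$ contains one or two bands, and exactly one if $f$ is odd. These bands lie in $\stable$. The set $(0,1)\setminus\stable$ consists of at most one closed interval between the bands and, precisely when $L'(1)<0$, an interval $[r_*,1)$.
\item[(ii)] Let $\disc$ be the open disc with diameter $(-\tanh(\alpha\omega/4),\,1)$. If $\Re\lambda\le1$ and $\lambda\notin\disc\cup\{0,1\}$, then $L(\lambda)>0$. Hence the synchronous SOPS is unstable whenever $G$ has such an eigenvalue.
\end{itemize}
\end{theorem}

\begin{remark}
When \eqref{eq:cassini} applies, taking Laplacians of the logarithms shows that $\omega N\to\delta_{\varrho_1}+\delta_{\varrho_2}$ vaguely. The two foci of the Cassini oval thus account for the mass $2/\omega$ in $(0,1)$. If $f$ is also odd, then $e^{\alpha\omega/2}\to2e^\alpha-1$ by \cite[Proposition 4.1]{LL}, so $\disc$ converges to the Cassini region, which is the disc with diameter $(e^{-\alpha}-1,1)$. In this sense (ii) is sharp.
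\end{remark}

\subsubsection{Doubly nonnegative and weakly coupled systems}

A matrix is \textbf{doubly nonnegative} if it is symmetric, positive semidefinite and has nonnegative entries. For odd saturating feedback, the third result removes the restriction to large gain from the stability theorems of \cite{LL} on such networks and on weak coupling.

\begin{theorem}\label{thm:3}
Suppose $\alpha\ge0$, $f$ satisfies Assumption \ref{ass:S}, and $\beta>\bH$. Then the SOPS is linearly stable. Suppose also that $f$ is odd. Then $L'(1)>0$ and
\[
\stable\cap(-\infty,1]=(\lambda_-,1),
\]
where $\lambda_-=0$ if $\alpha=0$, and $-\tanh(\alpha\omega/4)<\lambda_-<0$ if $\alpha>0$. Consequently, for every $n\ge2$, the synchronous SOPS is linearly stable in each of the following cases:
\begin{itemize}
\item[(i)] $G$ is irreducible and doubly nonnegative, and is nonsingular if $\alpha=0$.
\item[(ii)] $G$ is irreducible and nonnegative, and $G^{jj}\ge1-\eta_0$ for all $j$. Here $\eta_0>0$ depends only on $(\alpha,\beta,f)$.
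\end{itemize}
\end{theorem}

Oddness cannot be dropped from (i), since strongly asymmetric feedback can destabilize these networks at large gain \cite[Theorem 1.8]{LL}.

\subsubsection{Systems without decay}

For $\alpha=0$ we find the whole stability region and characterize the coupling matrices that synchronize at all gains. Let
\[
\drop=\Bigl\{\lambda\in\CC:\ 0<|\lambda|<1,\ \ |\lambda|+\tfrac2\pi|\arg\lambda|\le1\Bigr\}.
\]

\begin{theorem}\label{thm:4}
Suppose $\alpha=0$ and $f$ is odd and satisfies Assumption \ref{ass:S}. For each $\beta>\bH$ there is a strictly convex increasing homeomorphism $\kappa:[0,1]\to[0,\pi/2]$, with $\arcsin r<\kappa(r)<\pi r/2$ for $0<r<1$, such that
\begin{equation}\label{eq:region}
\stable=\bigl\{\lambda:\ 0<|\lambda|<1,\ \ \kappa(|\lambda|)+|\arg\lambda|<\pi/2\bigr\}
\end{equation}
and $L>0$ outside the closure of $\stable$. For every coupling matrix $G$, the following are equivalent:
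\begin{itemize}
\item[(i)] The synchronous SOPS is linearly stable for all $\beta>\bH$.
\item[(ii)] It is linearly stable along some sequence of gains decreasing to $\bH$.
\item[(iii)] $\lambda_2,\dots,\lambda_n\in\drop$.
\end{itemize}
If $G$ has an eigenvalue outside $\drop\cup\{0,1\}$, the synchronous SOPS is unstable for all $\beta>\bH$ close to $\bH$.
\end{theorem}

The Cassini region in this setting is the disc $|\lambda-\frac12|<\frac12$, which is strictly larger than $\drop$. So the conjecture of \cite{LL} does not hold as stated, and for this class Theorem \ref{thm:4} gives its exact replacement. The function $\kappa$ is obtained from a planar linear ordinary differential equation. For $f=-\tanh$ it is an elliptic integral (Section \ref{sec:tanh}).

All of our results concern local stability. For $\alpha>0$ we do not obtain the boundary of $\stable$ explicitly, and we do not know whether (i) and (ii) of Theorem \ref{thm:4} remain equivalent.

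\subsection{Relation to prior work}

The closest work is \cite{LL}, from which we take the model and the family \eqref{eq:eve}. It builds on Xie's large-gain analysis \cite{Xie} and, unlike ours, allows nonmonotone feedback. Master stability functions were introduced by Pecora and Carroll \cite{PC}. For delay-coupled oscillators they were analyzed in the limit of long delay in \cite{FYDS,SWLY}. Chen, Huang and Wu \cite{CHW} proved instability of the synchronous SOPS in certain rings.

A second body of work concerns the scalar equation. For real $\lambda$, the Floquet theory of \eqref{eq:eve} is due to Mallet-Paret and Sell \cite{MPS1}. The positivity behind Theorem \ref{thm:1}(iii) is that of the second compound equation, discovered by Mallet-Paret and Nussbaum \cite{MPN}. The condition on $h$ in Assumption \ref{ass:S} is Cao's \cite{Cao}, and our proof of scalar linear stability is a linearized form of his phase plane argument for uniqueness. For $\alpha=0$ and odd $f$, scalar stability was already known from Chow and Walther \cite{CW}; see also \cite{LN}. Their reduction to ordinary differential equations is extended to complex $\lambda$ in Section \ref{sec:zero}. The number $\omega L'(1)$ can be interpreted as the derivative of the period with respect to the delay, so its sign is related to the monotonicity results of Garab and Krisztin \cite{GK}.

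Finally, \eqref{eq:thouless} is modeled on the formula of Thouless \cite{Thouless}, and Theorem \ref{thm:1}(ii) on the gap labeling of Johnson and Moser \cite{JM}. For a constant coefficient, dominance and the potential formula reduce to known properties of the Lambert function \cite{SM,Pakes}. Our proof views the fundamental solution of \eqref{eq:eve} as the partition function of a gas of hard rods. Real zeros of such polynomials are familiar in statistical mechanics and combinatorics \cite{LS,CS}, as is the principle that absence of zeros yields exponential loss of memory \cite{Regts}. We prove the versions we need directly. We know of no earlier use of this structure for periodic DDEs or for synchronization.

\subsection{Outline}

Section \ref{sec:ext} reduces the problem to a linear scalar equation and states the potential formula for an arbitrary positive periodic coefficient. The formula is proved in Section \ref{sec:proofpot}. Section \ref{sec:near1} uses the shape of the SOPS to study the multipliers near $\lambda=1$, and Section \ref{sec:zero} treats the case without decay. Section \ref{sec:mainproofs} assembles the main results, and Section \ref{sec:examples} contains examples.

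\subsection{Notation}

Linear equations act on $C([-1,0],\CC)$ with the uniform norm, and $y_t(\theta)=y(t+\theta)$. For $\lambda\ne0$ we take $\arg\lambda\in(-\pi,\pi]$. The letters $c$ and $C$ denote constants that may change from line to line. Given an SOPS $p$, we put
\[
g=-\beta f,\qquad q=\dot p,\qquad a(t)=g'(p(t))>0 .
\]

\section{Extended characteristic multipliers}\label{sec:ext}

\subsection{Relation to stability of a synchronous SOPS}

The operators $M_\lambda$ are compact. Following \cite{LL}, we call their nonzero eigenvalues extended characteristic multipliers. The next statement is \cite[Theorem 2.2]{LL} with multiplicities included.

\begin{prop}\label{prop:reduce}
The synchronous SOPS is linearly stable if and only if $p$ is linearly stable and $L(\lambda_j)<0$ for $j=2,\dots,n$. It is unstable if $L(\lambda_j)>0$ for some $j$.
\end{prop}

\begin{proof}
In a basis of $\CC^n$ in which $G$ is triangular, the monodromy operator of the synchronous SOPS is block triangular, with diagonal blocks $M_{\lambda_1},\dots,M_{\lambda_n}$. Its nonzero eigenvalues are those of the blocks, and algebraic multiplicities add.
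\end{proof}

\subsection{Characterization at finite gain}

Multiplying solutions by $e^{\alpha t}$ transforms \eqref{eq:eve} into
\begin{equation}\label{eq:lin}
\dot y(t)=-\lambda\,b(t)\,y(t-1),
\end{equation}
with $b(t)=e^\alpha a(t-1)$. We study \eqref{eq:lin} for any continuous $b>0$ with a period $T\ge1$. Let $U_\lambda$ be the solution operator from time $0$ to time $T$. It is compact and, by the method of steps, polynomial in $\lambda$. Hence $\rho(U_\lambda)$ is continuous. Set
\[
\Gamma(\lambda)=T^{-1}\log\rho(U_\lambda).
\]
This is the maximal exponential growth rate of solutions, so it does not depend on which period is used. For $b(t)=e^\alpha a(t-1)$ we have $L=\Gamma-\alpha$. Let $s_0=1/(4\max b)$ and $\Omega=\CC\setminus[s_0,\infty)$.

\begin{theorem}\label{thm:pot}
There is a unique probability measure $N$ on $[s_0,\infty)$ such that $\Gamma(\lambda)=\int\log|1-\lambda/s|\,dN(s)$ for all $\lambda\in\CC$. Moreover, the following hold:
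\begin{itemize}
\item[(i)] For $\lambda\in\Omega$, the number $e^{T\gamma(\lambda)}$ is a dominant eigenvalue of $U_\lambda$, where, with the principal logarithm,
\begin{equation}\label{eq:gamma}
\gamma(\lambda)=\int\log(1-\lambda/s)\,dN(s).
\end{equation}
The corresponding solution has no zeros, and its argument is nondecreasing if $\Im\lambda<0$.
\item[(ii)] If $s>0$ and $s\notin\supp N$, then $TN((0,s))\in\Z$.
\item[(iii)] $\Gamma$ is finite, and $\Gamma(r)\ge\Gamma(s)+\frac12\log(r/s)$ whenever $s\in\supp N$ and $r>s$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thm:pot}}\label{sec:proofpot}

\subsection{Zeros of the fundamental solution}

Let $X(t,s)=X(t,s;\lambda)$ equal $1$ for $s\le t\le s+1$ and solve \eqref{eq:lin} for $t>s+1$. Iterating the integrated equation gives
\begin{equation}\label{eq:series}
X(t,s)=1+\sum_{k\ge1}(-\lambda)^k\int b(t_1)\cdots b(t_k)\,dt_1\cdots dt_k,
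\end{equation}
where the integral is over $t_1\ge s+1$, $t_{j+1}\ge t_j+1$, $t_k\le t$. Thus $X(t,s)$ is a polynomial in $\lambda$ of degree at most $t-s$. Separating the variable $t_1$ in \eqref{eq:series} gives the adjoint equation
\begin{equation}\label{eq:adj}
\partial_sX(t,s)=\lambda\,b(s+1)X(t,s+1),\qquad s<t-1 .
\end{equation}
For any solution $y$ of \eqref{eq:lin} starting at time $0$, variation of constants reads
\begin{equation}\label{eq:voc}
y(t)=X(t,0)y(0)-\lambda\int_0^1X(t,s)\,b(s)\,y(s-1)\,ds,\qquad t\ge1.
\end{equation}

\begin{lem}\label{lem:sector}
For $\lambda\in\Omega$ and $t\ge s$ we have $X(t,s)\ne0$. The ratio $|X(t-1,s)/X(t,s)|$ is bounded uniformly for $t\ge s+1$ and $\lambda$ in compact subsets of $\Omega$. If $\Im\lambda<0$, the continuous argument of $X(t,s)$ is nondecreasing in $t$.
\end{lem}

\begin{proof}
Fix $s$ and write $y=X(\cdot,s)$. Suppose first that $-\lambda=|\lambda|e^{i\vartheta}\neq0$ with $0\le\vartheta<\pi$. Assume that on $[s,t_0]$ the function $y$ has no zeros and has a nondecreasing continuous argument $\theta$ that increases by at most $\vartheta$ over each unit interval. This is true for $t_0=s+1$.

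For $t\in(t_0,t_0+1]$, the derivative $\dot y(t)$ has argument $\vartheta+\theta(t-1)$. This is nondecreasing in $t$ and lies in $[\theta(t_0),\theta(t_0)+\vartheta]$. Projecting $y(t)=y(t_0)+\int_{t_0}^t\dot y$ on the bisector of this sector gives
\begin{equation}\label{eq:bisector}
|y(t)|\ge\cos(\vartheta/2)\,|y(t_0)|>0 .
\end{equation}
Since sectors of opening less than $\pi$ are convex, we also get $\theta(t_0)\le\theta(t)\le\vartheta+\theta(t-1)$. Hence $\dot y(t)/y(t)$ has argument in $[0,\vartheta]$, and $\dot\theta(t)\ge0$. The assumption therefore extends to $t_0+1$, and so holds for every $t_0\ge s+1$. Now \eqref{eq:bisector} yields $|y(t-1)/y(t)|\le1/\cos(\vartheta/2)$. The case $-\pi<\vartheta<0$ follows by conjugation.

Suppose next that $|\lambda|\le s_0$. As long as $|y(t-1)|\le2|y(t)|$ we have $|\dot y|\le|y|/2$, and therefore $|y(t-1)|\le e^{1/2}|y(t)|$. Since $e^{1/2}<2$, continuity shows that $y$ never vanishes and that the bound persists for all $t\ge s+1$. Every point of $\Omega$ has a neighborhood on which one of the two estimates holds uniformly.
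\end{proof}

\subsection{The dominant multiplier}

\begin{lem}\label{lem:dominant}
For $\lambda\in\Omega$, the limit $\gamma(\lambda)=\lim_{t\to\infty}t^{-1}\log X(t,0;\lambda)$ exists, where the logarithm is holomorphic on $\Omega$ and vanishes at $\lambda=0$. The number $e^{T\gamma(\lambda)}$ is a dominant eigenvalue of $U_\lambda$. The corresponding solution has no zeros, and its argument is nondecreasing if $\Im\lambda<0$.
\end{lem}

\begin{proof}
Let $m(t,s)=\partial_tX(t,s)/X(t,s)$ for $t>s+1$, and $m(t,s)=0$ for $s\le t\le s+1$. By Lemma \ref{lem:sector}, these functions of $\lambda$ are holomorphic and locally bounded on $\Omega$, uniformly in $t$ and $s$. They vanish at $\lambda=0$ and satisfy
\begin{equation}\label{eq:riccati}
m(t,s)=-\lambda\,b(t)\exp\Bigl(-\int_{t-1}^tm(v,s)\,dv\Bigr),\qquad t>s+1 .
\end{equation}
Induction on the integer $k\ge0$ in \eqref{eq:riccati} shows that $m(t,s)-m(t,s')$ vanishes to order at least $k+1$ at $\lambda=0$ whenever $s'\le s<t-k$.

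Given $\lambda\in\Omega$, choose a simply connected domain that contains $0$ and $\lambda$ and has compact closure in $\Omega$. Map it conformally onto the unit disc, fixing $0$. The Schwarz lemma then gives $C<\infty$ and $\delta\in(0,1)$ with
\[
|m(t,s)-m(t,s')|\le C\delta^{t-s},\qquad s'\le s\le t .
\]
Hence $m(t)=\lim_{s\to-\infty}m(t,s)$ exists, and $|m(t,s)-m(t)|\le C\delta^{t-s}$. The limit is $T$-periodic and satisfies \eqref{eq:riccati}. So $\varphi(t)=\exp\int_0^tm$ solves \eqref{eq:lin}, and
\[
\varphi(t+T)=e^{T\gamma}\varphi(t),\qquad \gamma=\frac1T\int_0^Tm=\lim_{t\to\infty}\frac1t\log X(t,0).
\]
If $\Im\lambda<0$, then $\Im m\ge0$ by Lemma \ref{lem:sector}.

Uniformly for $s\in[0,1]$, we have
\[
\frac{X(t,s)}{\varphi(t)}=\frac1{\varphi(s)}\exp\int_s^t\bigl(m(v,s)-m(v)\bigr)dv=\psi(s)+O(\delta^t)
\]
for a bounded function $\psi$. By \eqref{eq:voc}, there is a bounded linear functional $\chi$ such that every solution satisfies $y(t)=\varphi(t)\bigl(\chi(y_0)+O(\delta^t\|y_0\|)\bigr)$. Taking $y=\varphi$ gives $\chi(\varphi_0)=1$. Thus the powers of $e^{-T\gamma}U_\lambda$ converge in norm to a projection of rank one, which proves dominance.
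\end{proof}

\subsection{The potential formula and the gaps}

\begin{proof}[Proof of Theorem \ref{thm:pot}, except for part (iii)]
By Lemma \ref{lem:sector}, $X(t,0)=\prod_j(1-\lambda/s_j)$, with at most $t$ factors and all $s_j\ge s_0$. The measures $t^{-1}\sum_j\delta_{s_j}$ have mass at most 1. Let $N$ be a vague limit point as $t\to\infty$. For $\lambda\in\Omega$, the function $s\mapsto\log(1-\lambda/s)$ is continuous on $[s_0,\infty)$ and vanishes at infinity. Lemma \ref{lem:dominant} therefore gives \eqref{eq:gamma} and the rest of (i).

Taking real parts proves the formula for $\Gamma$ on $\Omega$. For real $\lambda$, approach $\lambda$ along a vertical line, using continuity of $\rho(U_\lambda)$ on one side and monotone convergence on the other. The distributional Laplacian of $\Gamma$ is $2\pi N$, so $N$ is unique.

By \eqref{eq:gamma} and dominated convergence, $\gamma(-z)/\log z$ tends to the total mass of $N$ as $z\to+\infty$. By \eqref{eq:series}, $\gamma(-z)$ is monotone in $b$. For constant $b$, \eqref{eq:riccati} shows that it is the positive solution of $\gamma e^\gamma=zb$. Comparison with $\min b$ and $\max b$ gives $\gamma(-z)\sim\log z$, so the mass is 1.

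For (ii), let $I$ be a gap, $s\in I$ and $c=N((0,s))$. By \eqref{eq:gamma}, $\gamma$ continues analytically from the upper half-plane through $I$ to a function $\tilde\gamma$ that equals $\gamma-2\pi ic$ in the lower half-plane. The operator $\mathrm{Id}-e^{-T\tilde\gamma(\lambda)}U_\lambda$ is not invertible anywhere in the upper half-plane. By the analytic Fredholm theorem, the same is true in the lower half-plane. There, $e^{-2\pi iTc}e^{T\gamma}$ is consequently an eigenvalue with the same modulus as the dominant one. Hence $Tc\in\Z$.
\end{proof}

\subsection{Growth along the positive axis}

\begin{proof}[Proof of Theorem \ref{thm:pot}(iii)]
For two solutions $y_1,y_2$ of \eqref{eq:lin}, consider $Z(t,t')=y_1(t)y_2(t')-y_2(t)y_1(t')$ on the strip $t'\ge-1$, $0\le t-t'\le1$. For $t>0$ we have $\partial_tZ(t,t')=\lambda b(t)Z(t',t-1)$. Hence
\begin{equation}\label{eq:Z}
Z(t,t')=\lambda\int_{t'}^tb(v)\,Z(t',v-1)\,dv,\qquad t'\ge0 .
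\end{equation}
The points $(t',v-1)$ lie in the strip, and their coordinate sums lie in $[t+t'-2,\,t+t'-1]$. Inequalities known for $t'\le0$ can therefore be propagated by induction on $\lceil t+t'\rceil$.

Fix $r>0$. Let $Z^*$ be formed from the solutions for $\lambda=r$ with initial data $y_1(t)=t$ and $y_2(t)=1$ on $[-1,0]$. If $t'\le0$, then $\partial_tZ^*(t,t')$ equals $1$ for $t<0$ and $rb(t)(t'+1-t)$ for $t>0$. So
\begin{equation}\label{eq:Zbase}
Z^*(t,t')\ge c\,(t-t')\qquad\text{for }t'\le0,
\end{equation}
with $c>0$. Choose $\varepsilon\in(0,1)$ so small that $r\min b\int_0^1\varepsilon^{x-1}(1-x)\,dx\ge1$. The integrand is decreasing, so
\[
r\int_{t'}^tb(v)\,\varepsilon^{v-1}(t'+1-v)\,dv\ge\varepsilon^{t'}(t-t').
\]
Induction with \eqref{eq:Z} gives $Z^*(t,t')\ge c\,\varepsilon^{t'}(t-t')$ on the whole strip. Thus $\Gamma(r)>-\infty$. Together with (i), this shows that $\Gamma$ is finite.

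Now let $s\in\supp N$ and $s<r$. If $U_s$ had a dominant eigenvalue, $\Gamma$ would be harmonic near $s$, which is impossible. So $U_s$ has a two-dimensional invariant subspace on which both eigenvalues have modulus $e^{T\Gamma(s)}$. A basis of this subspace gives two $C^1$ solutions on $\R$. The associated function $Z$ is not identically zero for $-1\le t'\le t\le0$, and
\begin{equation}\label{eq:Zfloq}
|Z(t+T,t'+T)|=e^{2T\Gamma(s)}|Z(t,t')| .
\end{equation}
We claim that
\[
|Z(t,t')|\le C\,(s/r)^{(t+t')/2}\,Z^*(t,t').
\]
For $t'\le0$ this follows from \eqref{eq:Zbase} and $|Z(t,t')|\le C(t-t')$. For the induction step, use \eqref{eq:Z} for both functions, together with
\[
s\,(s/r)^{(t'+v-1)/2}\le r\,(s/r)^{(t+t')/2},\qquad t'\le v\le t.
\]
Since $Z^*$ has exponential growth rate at most $2\Gamma(r)$, the claim and \eqref{eq:Zfloq} give $2\Gamma(s)\le\log(s/r)+2\Gamma(r)$.
\end{proof}

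\section{Extended characteristic multipliers for $\lambda$ near 1}\label{sec:near1}

Throughout this section $f$ satisfies Assumption \ref{ass:M}, $p$ is an SOPS, and $N$ is the measure given by Theorem \ref{thm:pot} for $b(t)=e^\alpha a(t-1)$.

\subsection{The gap containing 1}

We use the following facts from \cite[Theorems 7.1 and 7.2]{MPS2}. The derivative $q$ has exactly two zeros per period, at the maximum and at the minimum of $p$. If $f$ is odd, then $p(t+\omega/2)=-p(t)$, so that $a$ has period $\omega/2$.

\begin{lem}\label{lem:shape}
The zeros of $p$ and of $q$ are simple, and consecutive zeros of $q$ are more than one unit apart.
\end{lem}

\begin{proof}
At a zero of $p$ we have $q(t)=-g(p(t-1))\ne0$. Also,
\begin{equation}\label{eq:q}
\dot q(t)+\alpha q(t)=-(aq)(t-1).
\end{equation}
Let $z$ be an upward zero of $p$, $t_1$ the next maximum and $t_2$ the next minimum. Slow oscillation gives $t_2-1>z$. Since $\dot q(t_2)\ge0$, \eqref{eq:q} gives $q(t_2-1)\le0$. But $q>0$ on $[z,t_1)$, so $t_2\ge t_1+1$. In the same way, each maximum comes at least one unit after the preceding minimum. By \eqref{eq:q}, $e^{\alpha t}q$ then decreases strictly on $[t_1,t_1+1]$, so in fact $t_2>t_1+1$. The same holds with maxima and minima exchanged. Finally, $\dot q(t)=-(aq)(t-1)\ne0$ at each zero of $q$.
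\end{proof}

\begin{lem}\label{lem:label}
Suppose $p$ is linearly stable. Then $1\notin\supp N$, $N((0,1))=2/\omega$, and the conclusions of Theorem \ref{thm:2}(i) hold.
\end{lem}

\begin{proof}
Take $T=\omega$. For $\lambda$ near 1, $U_\lambda$ has a dominant eigenvalue depending holomorphically on $\lambda$. So $\Gamma$ is harmonic near 1, and $1\notin\supp N$. Choose corresponding solutions $y_\lambda$, holomorphic in $\lambda$, with $y_1=e^{\alpha t}q$.

Fix $t_0>0$ with $q(t_0)>0$, and let $\lambda\to1$ with $\Im\lambda<0$. Then $y_\lambda\to y_1$ in $C^1[t_0,t_0+\omega]$. By Lemma \ref{lem:shape}, $\Re y_\lambda$ eventually has exactly two zeros in this interval. By Theorem \ref{thm:pot}(i), $y_\lambda$ has a nondecreasing continuous argument. This argument approaches $2\pi\Z$ at both endpoints and meets $\pi/2+\pi\Z$ exactly twice, so its increment tends to $2\pi$. The increment equals $\omega\Im\gamma(\lambda)$, because $y_\lambda$ is a multiple of the solution $\varphi$ in the proof of Lemma \ref{lem:dominant}. By \eqref{eq:gamma} it tends to $\omega\pi N((0,1))$. Hence $N((0,1))=2/\omega$.

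By Theorem \ref{thm:pot}(ii), $(0,1)$ contains one or two bands. If $f$ is odd, we may use $T=\omega/2$, and there is only one. Since $L(1)=0$, Theorem \ref{thm:pot}(iii) gives $L(s)\le\frac12\log s<0$ on these bands. Between $0$ and the first band, the potential formula gives $L<-\alpha$. On every gap,
\[
L''(r)=-\int(r-s)^{-2}\,dN(s)<0 .
\]
So on a gap between the two bands, $\{L\ge0\}$ is empty or a closed interval. On the gap containing 1, $L$ is negative at the left endpoint and zero at 1. By strict concavity it is negative in between if $L'(1)\ge0$. Otherwise it is nonnegative there exactly on an interval $[r_*,1)$, with $L(r_*)=0$.
\end{proof}

\subsection{Linear stability for saturating feedback}

For the rest of the section we impose Assumption \ref{ass:S}. For a $C^1$ function $v$, set
\[
W[v]=q\dot v-\dot qv .
\]
Where $q\ne0$, this equals $q^2\frac d{dt}(v/q)$. Since the zeros of $q$ are simple, $W[v]\equiv0$ only if $v$ is a multiple of $q$. For the same reason, if $W[v](t_0)=0$, we can subtract a multiple of $q$ from $v$ to arrange $v(t_0)=\dot v(t_0)=0$. This leaves $W[v]$ unchanged.

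Applying Rolle's theorem to $e^{\alpha t}v$ gives the following counting principle.
\begin{itemize}
\item[(R)] Let $v$ be real, $C^1$ and $\omega$-periodic, with at least $j$ zeros per period, where zeros at which $\dot v=0$ count twice. Then $\dot v+\alpha v$ has at least $j$ distinct zeros per period.
\end{itemize}

Define the $C^1$ function $\zeta=g(p)/g'(p)-p$. Where $p\neq0$ it equals $(1/h(p)-1)p$, so $\zeta$ has the same sign and the same zeros as $p$. Equation \eqref{eq:scalar} becomes
\begin{equation}\label{eq:zeta}
\dot p(t)+\alpha p(t)=-\bigl(a(p+\zeta)\bigr)(t-1).
\end{equation}

\begin{lem}\label{lem:star}
We have $W[p]>0$ and $W[\zeta]\ge0$ everywhere, and $W[\zeta]>0$ wherever $p\ne0$.
\end{lem}

\begin{proof}
Between consecutive zeros of $p$, the function $\sigma=q/p$ runs from $+\infty$ to $-\infty$, and $W[p]=-p^2\dot\sigma$. By Lemma \ref{lem:shape}, $W[p]=q^2-p\dot q$ is positive at the zeros of $p$ and of $q$. Suppose the closed periodic set $\{W[p]\le0\}$ is nonempty. Choose $t_0$ in it at which $|\sigma|$ is largest, and put $c=\sigma(t_0)\ne0$.

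Let $u=g(p)$. At a zero of $\dot u-cu$ we have $p\ne0$ and $\dot u/u=h(p)\sigma=c$. Hence $|\sigma|>|c|$ there, so $\dot\sigma<0$ and
\[
\frac d{dt}\Bigl(\frac{\dot u}u\Bigr)=h(p)\dot\sigma+p\,h'(p)\,\sigma^2<0 .
\]
Thus $\dot u/u$ takes the value $c$ at most once between consecutive zeros of $p$, and $\dot u-cu$ has at most two zeros per period.

On the other hand, $v=q-cp=p(\sigma-c)$ vanishes between any two consecutive zeros of $p$. Since $\dot\sigma(t_0)\ge0$, in the interval containing $t_0$ it has a double zero or at least three zeros. By (R), the function $\dot v(t)+\alpha v(t)=-(\dot u-cu)(t-1)$ has at least three zeros per period. This contradiction proves $W[p]>0$.

Where $p\ne0$, we now have
\[
W[\zeta]=\Bigl(\frac1{h(p)}-1\Bigr)W[p]-\frac{q^2\,p\,h'(p)}{h(p)^2}>0 ,
\]
and $W[\zeta]\ge0$ at the remaining points by continuity.
\end{proof}

\begin{prop}\label{prop:scalar}
The SOPS $p$ is linearly stable.
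\end{prop}

\begin{proof}
Suppose not. Then the operator induced by $M_1$ on the quotient by $\CC q_0$ has an eigenvalue $\mu$ with $|\mu|\ge1$. This gives a solution $y$ of \eqref{eq:eve} on $\R$, with $\lambda=1$, that is not a multiple of $q$ and satisfies $y(t+\omega)=\mu y(t)+cq(t)$. Hence $W[y]\not\equiv0$ and $W[y](t+\omega)=\mu W[y](t)$.

Because $|\mu|\ge1$, the ratio $|W[y]|/W[p]$ attains its maximum over $(-\infty,0]$ at some $t_0$. Multiply $y$ by a complex constant so that $W[y](t_0)=W[p](t_0)$, and put $v=p-\Re y$. Then $v$ is $C^2$,
\begin{equation}\label{eq:touch}
W[v]\ge0\ \text{ on }(-\infty,t_0],\qquad W[v](t_0)=0,
\end{equation}
and, by \eqref{eq:zeta},
\begin{equation}\label{eq:v}
\dot v(t)+\alpha v(t)=-(aw)(t-1),\qquad w=v+\zeta .
\end{equation}
We show that \eqref{eq:touch} and \eqref{eq:v} imply
\begin{equation}\label{eq:back}
p(t_0-1)=0\qquad\text{and}\qquad W[v](t_0-1)=0 .
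\end{equation}
Subtracting a multiple of $q$ from $v$ preserves both hypotheses. So we may assume $v(t_0)=\dot v(t_0)=0$, and then $w(t_0-1)=0$ by \eqref{eq:v}.

\emph{Case 1: $q$ has a zero in $(t_0-1,t_0)$.} By Lemma \ref{lem:shape}, $q(t_0)q(t_0-1)<0$. Differentiating \eqref{eq:v} and using \eqref{eq:touch}, we obtain
\[
0\ge\frac d{dt}W[v](t_0)=q(t_0)\ddot v(t_0)=-a(t_0-1)\frac{q(t_0)}{q(t_0-1)}\,W[w](t_0-1).
\]
So $W[v]+W[\zeta]\le0$ at $t_0-1$. Both terms are nonnegative, hence both vanish, and Lemma \ref{lem:star} gives \eqref{eq:back}.

\emph{Case 2: $q$ has no zero in $(t_0-1,t_0)$.} Say $q>0$ there; the other sign is symmetric. Then $p(t_0-1)\le0$. Indeed, otherwise $p(t_0)>0$ and $q(t_0)=-\alpha p(t_0)-g(p(t_0-1))<0$. The ratio $v/q$ is nondecreasing on $(t_0-1,t_0)$. It tends to $0$ at $t_0$, where $v$ has a double zero and $q$ at most a simple one. Hence $v(t_0-1)\le0$. Since also $\zeta(t_0-1)\le0$ and $w(t_0-1)=0$, both $v$ and $\zeta$ vanish at $t_0-1$. Thus $p(t_0-1)=0$ and $q(t_0-1)\ne0$. The monotone function $v/q$ then vanishes at both ends of the interval, hence throughout, and \eqref{eq:back} follows.

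By \eqref{eq:back}, condition \eqref{eq:touch} also holds with $t_0-1$ in place of $t_0$. Repeating the argument gives $p(t_0-2)=0$. This contradicts slow oscillation.
\end{proof}

\subsection{The sign of $L'(1)$ for odd feedback}

\begin{prop}\label{prop:slope}
If $f$ is odd, then $L'(1)>0$.
\end{prop}

\begin{proof}
Let $\ell=\omega/2$, and call $y$ antiperiodic if $y(t+\ell)=-y(t)$. Both $p$ and $q$ are antiperiodic. By Proposition \ref{prop:scalar} and Lemma \ref{lem:label}, $\ell\Im\gamma$ has boundary values $\pm\pi$ on the gap containing 1. Apply Theorem \ref{thm:pot}(i) with $T=\ell$ and pass to the limit. For $\lambda$ in that gap, $-e^{\ell L(\lambda)}$ is then an eigenvalue of the time-$\ell$ map of \eqref{eq:eve}. It is dominant near $\lambda=1$.

Suppose $L'(1)\le0$. We claim that there is a real antiperiodic $y$, not a multiple of $q$, with
\begin{equation}\label{eq:anti}
\dot y(t)+\alpha y(t)=-\bigl(a(\lambda y+cq)\bigr)(t-1)
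\end{equation}
for some $\lambda\in(0,1]$ and $c\in\R$. If $L'(1)<0$, take $\lambda=r_*$ from Lemma \ref{lem:label}, $c=0$, and a solution belonging to the eigenvalue $-1$. If $L'(1)=0$, choose solutions $y_\lambda$, real and analytic for real $\lambda$ near 1, with $y_1=q$ and $y_\lambda(t+\ell)=-e^{\ell L(\lambda)}y_\lambda(t)$. Their derivative with respect to $\lambda$ at 1 is antiperiodic and solves \eqref{eq:anti} with $\lambda=c=1$. In both cases, substitution in \eqref{eq:anti} shows that $y$ is not a multiple of $q$.

Since $W[p]>0$ and $W[y]\not\equiv0$ are periodic, there are real $c_1,c_2$ and a time $t_0$ such that $v=p-c_1y-c_2q$ satisfies $W[v]\ge0$ on $\R$ and $v(t_0)=\dot v(t_0)=0$. By \eqref{eq:q}, \eqref{eq:zeta} and \eqref{eq:anti},
\[
\dot v(t)+\alpha v(t)=-(aw)(t-1),\qquad w=p+\zeta-\lambda c_1y-(c_1c+c_2)q .
\]
The antiperiodic function $v$ has two double zeros per period. By (R), $w$ has at least four distinct zeros per period. However,
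\[
W[w]=\lambda W[v]+(1-\lambda)W[p]+W[\zeta]
\]
is nonnegative, and positive wherever $p\ne0$. So $w$ does not vanish at the zeros of $q$, and $w/q$ is strictly increasing between them. Hence $w$ has at most two zeros per period, a contradiction.
\end{proof}

\section{Extended characteristic multipliers without decay}\label{sec:zero}

When $\alpha=0$ and $f$ is odd and saturating, the coefficient $b$ has period 2 (see Section \ref{sec:proof4}). For such coefficients, the problem of finding multipliers of modulus one is self-adjoint.

\begin{prop}\label{prop:hill}
Let $b>0$ be continuous with period $T=2$, and suppose $-1$ is a dominant eigenvalue of $U_1$. Let $\Phi_r(t)$, with $\Phi_r(0)=\mathrm{Id}$, be the fundamental matrix of
\begin{equation}\label{eq:ode}
\dot y_1=-r\,b(t)\,y_2,\qquad \dot y_2=r\,b(t-1)\,y_1 .
\end{equation}
Put $J(y_1,y_2)=(-y_2,y_1)$ and $F(r)=\frac12\tr\bigl(J^{-1}\Phi_r(1)\bigr)$. Then $\kappa=\arcsin F$ is a strictly convex increasing homeomorphism from $[0,1]$ onto $[0,\pi/2]$. The set $\{\Gamma<0\}$ equals the right side of \eqref{eq:region}, and $\Gamma>0$ outside its closure.
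\end{prop}

\begin{proof}
The function $F$ is entire and real on $\R$. Conjugation by $\operatorname{diag}(1,-1)$ shows that it is odd, and $F'(0)=\frac12\int_0^2b>0$.

\emph{Step 1: the multipliers.} For $\lambda,c\ne0$, we claim that $-c^2$ is an eigenvalue of $U_\lambda$ if and only if
\begin{equation}\label{eq:char}
c+c^{-1}=2F(r),\qquad r=\lambda/c .
\end{equation}
Since $\det(J^{-1}\Phi_r(1))=1$, condition \eqref{eq:char} says that \eqref{eq:ode} has a nonzero solution $Y$ with $Y(1)=cJY(0)$. If $y\not\equiv0$ solves \eqref{eq:lin} and $y(t+2)=-c^2y(t)$, then $Y(t)=(y(t),c\,y(t-1))$ is such a solution. Conversely, shifting time by 1 conjugates the coefficient matrix of \eqref{eq:ode} by $J$. So $Y(1)=cJY(0)$ implies $Y(t+1)=cJY(t)$ for all $t$. The first component of $Y$ then solves \eqref{eq:lin} with multiplier $-c^2$.

\emph{Step 2: reality.} If $F(r)\in[-1,1]$, then $r$ is real. Indeed, the first equation in \eqref{eq:char} then has a root with $|c|=1$. For the corresponding $Y$, the quantity $\Im(\bar y_1y_2)$ has the same value at $t=0$ and $t=1$, while
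\[
\frac d{dt}\Im(\bar y_1y_2)=\Im r\,\bigl(b(t)|y_2|^2+b(t-1)|y_1|^2\bigr).
\]
Consequently $F'(r)\ne0$ when $F(r)\in(-1,1)$, and $\pm F''(r)<0$ when $F(r)=\pm1$ and $F'(r)=0$. Otherwise some nearby value in $[-1,1]$ would have a nonreal preimage.

Replacing $(r,c)$ by $(-r,-c)$ if necessary, we conclude the following. For $\lambda\ne0$, the operator $U_\lambda$ has an eigenvalue of modulus one if and only if
\begin{equation}\label{eq:unit}
F(|\lambda|)=\cos\arg\lambda ,
\end{equation}
and this eigenvalue is then $-e^{2i\arg\lambda}$.

\emph{Step 3: the direction of crossing.} Suppose $\Gamma(r_0e^{i\phi_0})=0$ with $r_0>0$. Near $(r_0,\phi_0)$, the complex solutions of $F(r)=\cos\phi$ form one or two holomorphic graphs $r=R(\phi)$, with $R$ real for real $\phi$. If $F'(r_0)\ne0$, this is the implicit function theorem. Otherwise Step 2 gives $1\mp F(r)=H(r)^2$, where $H$ is real analytic with a simple zero at $r_0$. The equation then splits into
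\[
H(r)=\sqrt2\sin\tfrac{\phi-\phi_0}2\qquad\text{and}\qquad H(r)=-\sqrt2\sin\tfrac{\phi-\phi_0}2 .
\]
On each graph put $c=e^{i\phi}$ and $\lambda=R(\phi)e^{i\phi}$. Then $\lambda$ is a local coordinate, and at $\phi_0$,
\begin{equation}\label{eq:cross}
\frac{d\log c}{d\log\lambda}=\frac i{i+R'/R},\qquad \Re\frac{d\log c}{d\log\lambda}=\frac1{1+(R'/R)^2}>0 .
\end{equation}
By Steps 1 and 2, these graphs account for all eigenvalues near the unit circle. So, along a ray from the origin, $\Gamma$ changes sign from negative to positive at each of its zeros. In particular, it has at most one zero on each open ray.

\emph{Step 4: the region.} By the potential formula, $\Gamma(\lambda)>0$ if $\Re\lambda\le0$ and $\lambda\ne0$. Also $\Gamma(\lambda)=-\Re\lambda\int s^{-1}dN(s)+O(|\lambda|^2)$, so $\Gamma$ is initially negative on each ray of angle $|\phi|<\pi/2$. Its zero on such a ray, if there is one, is therefore the first positive solution of \eqref{eq:unit}. Conversely, the first positive solution is a zero, by continuity.

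On the positive axis the zero is $\lambda=1$, so $r=1$ is the first positive solution of $F(r)=1$. By Step 2, $F'>0$ on $[0,1)$, and $F$ maps $[0,1]$ homeomorphically onto itself. The zero on the ray of angle $\phi$ is thus given by $\kappa(r)=\pi/2-|\phi|$. This proves the assertions about $\Gamma$.

\emph{Step 5: convexity.} We use a standard argument for the quasimomentum of Hill's equation \cite{MO}. Let $\CC_+$ be the upper half-plane. The map $\sin:\CC_+\to\CC\setminus[-1,1]$ is a covering, and $F(\CC_+)\subset\CC\setminus[-1,1]$ by Step 2. Since $F'>0$ on $(-1,1)$, the function $\kappa$ continues from that interval to a holomorphic map $\CC_+\to\CC_+$. The measure $\varpi\ge0$ in its Nevanlinna representation vanishes on $(-1,1)$, where $\kappa$ is real. Hence
\[
\kappa'''(r)=6\int(s-r)^{-4}\,d\varpi(s),\qquad -1<r<1 .
\]
As $\kappa$ is odd, $\kappa''(0)=0$, so $\kappa$ is strictly convex on $[0,1]$ unless $\varpi=0$.

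If $\varpi=0$, then $F(r)=\sin(\pi r/2)$. Near $(r,\phi)=(1,0)$ there are then two graphs, $R(\phi)=1\pm2\phi/\pi$. By \eqref{eq:cross} they give two distinct eigenvalues that tend to $-1$ as $\lambda\to1$. This contradicts the simplicity of the eigenvalue $-1$ of $U_1$.
\end{proof}

\section{Proofs of main results}\label{sec:mainproofs}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply Theorem \ref{thm:pot} with $b(t)=e^\alpha a(t-1)$ and $T=\omega$. The operator $M_\lambda$ is conjugate to $e^{-\alpha\omega}U_\lambda$, so only the count of bands remains. The function $\omega N((0,s))$ takes distinct integer values on distinct gaps. On a gap with points of $\supp N$ on both sides, the value lies in $(0,\omega)$. There are at most $\lceil\omega\rceil-1$ such gaps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geometry}]
For each $s>0$, the function $|1-\lambda/s|$ has the two stated monotonicity properties, and hence so does $L$. The first property gives the form of the components. The second gives $L(\lambda)\ge L(|\lambda|)$, which tends to infinity with $|\lambda|$ by Theorem \ref{thm:1}(iii). So $\stable$ is bounded.

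Every component of $\stable$ meets a band, since otherwise $L$ would be negative and harmonic in it, with zero boundary values. By Theorem \ref{thm:1}(iii), $L$ is increasing on each band. So each band meets at most one component.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:2}]
In view of Lemma \ref{lem:label}, only (ii) remains. The function $L$ increases strictly with $|\Im\lambda|$ and decreases strictly on $(-\infty,0]$. Also $L(1)=0$, and $L(0)=0$ if $0\in\partial\disc$. It therefore suffices to prove $L(\lambda)>0$ for $\lambda\in\partial\disc\setminus\{0,1\}$.

Put $\varepsilon=e^{-\alpha\omega/2}$ and $\nu=\varepsilon-(1+\varepsilon)\lambda$. The circle $\partial\disc$ is given by $|\nu|=1$. Since $1-\lambda=(1+\nu)/(1+\varepsilon)$, we have
\[
\vartheta:=\varepsilon\Re(1-\lambda)=\varepsilon\Re\bigl(\bar\nu(1-\lambda)\bigr)\in(0,1).
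\]
For $s<1$, let $x=s/(\varepsilon(1-s))$. Then $(s-\lambda)/(1-s)=\nu+\varepsilon(1-\lambda)(x-1)$. Multiplying by $\bar\nu$ and taking real parts gives
\[
\frac{|s-\lambda|}{1-s}\ge1+\vartheta(x-1)\ge x^\vartheta .
\]
For $s>1$, let $x=s/(s-1)>1$. Then $(s-\lambda)/(s-1)=1+(1-\lambda)(x-1)$, and so
\[
\frac{|s-\lambda|}{s-1}\ge1+\vartheta(x-1)>x^\vartheta .
\]
Take logarithms and integrate against $N$. Since $N((0,1))=2/\omega<1$, the strict inequality holds on a set of positive measure. Using $L(1)=0$ and $L(0)=-\alpha$, we obtain
\begin{align*}
L(\lambda)=\int\log\frac{|s-\lambda|}{|s-1|}\,dN(s)
&>\vartheta\int\log\frac s{|s-1|}\,dN(s)-\frac{2\vartheta}\omega\log\varepsilon\\
&=\vartheta\bigl(L(0)-L(1)\bigr)+\vartheta\alpha=0 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Linear stability of $p$ is Proposition \ref{prop:scalar}. Let $f$ be odd. Then $L'(1)>0$ by Proposition \ref{prop:slope}, so $(0,1)\subset\stable$ by Theorem \ref{thm:2}(i). On $(-\infty,0]$, $L$ decreases strictly from $+\infty$ to $-\alpha$. Let $\lambda_-$ be its zero there. Then $\lambda_-=0$ exactly when $\alpha=0$, and the lower bound for $\alpha>0$ follows from Theorem \ref{thm:2}(ii).

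In both (i) and (ii), the Perron--Frobenius theorem shows that 1 is a simple eigenvalue of $G$ and that $|\lambda_j|\le1$. In case (i), the eigenvalues $\lambda_2,\dots,\lambda_n$ lie in $[0,1)$ and are nonzero if $\alpha=0$. They therefore lie in $\stable$.

In case (ii), Gershgorin's theorem places them in the disc $|\lambda-1+\eta_0|\le\eta_0$. On this disc $\Re(\lambda-1)\le-|\lambda-1|^2/(2\eta_0)$. Near 1, $L$ is harmonic and even in $\Im\lambda$, so
\[
L(\lambda)=L'(1)\Re(\lambda-1)+O(|\lambda-1|^2).
\]
For small $\eta_0$, this is negative at every point of the disc other than 1. Proposition \ref{prop:reduce} completes the proof in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4}}\label{sec:proof4}

\begin{proof}[Proof of Theorem \ref{thm:4}]
We first identify the SOPS. The nonzero orbits of the Hamiltonian system $\dot x=f(y)$, $\dot y=-f(x)$ are closed. Let $P(A)$ be the period of the orbit through $(A,0)$, where $A>0$. Kaplan and Yorke \cite{KY} showed that, for $\beta=P(A)/4$, the function $x(\beta t)$ is an SOPS of \eqref{eq:scalar} with amplitude $A$ and with $p(t+2)=-p(t)$.

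The angular velocity of the planar system is $-(xf(x)+yf(y))/(x^2+y^2)$. It is less than $|f'(0)|$ because $h<1$. It tends to $|f'(0)|$ at the origin and to $0$ at infinity. Hence the continuous function $P(A)/4$ exceeds $\bH$, tends to $\bH$ as $A\to0$, and tends to infinity with $A$. By uniqueness of the SOPS (here already a consequence of \cite[Theorem 1.3]{Nussbaum}), we have $p(t+2)=-p(t)$ for every $\beta>\bH$, and the amplitude of $p$ tends to $0$ as $\beta\downarrow\bH$.

So $b$ has period 2, and $-1$ is a dominant eigenvalue of $U_1$ by Proposition \ref{prop:scalar}. Proposition \ref{prop:hill} gives $\kappa$, formula \eqref{eq:region}, and the positivity of $L$ outside the closure of $\stable$. Strict convexity gives $\kappa(r)<\pi r/2$ on $(0,1)$. By Theorem \ref{thm:2}(ii), $L(re^{i\arccos r})>0$ for $0<r<1$, which means $\kappa(r)>\arcsin r$.

The upper bound on $\kappa$ shows that $\drop\subset\stable$ for every $\beta>\bH$. So (iii) implies (i), and clearly (i) implies (ii). As $\beta\downarrow\bH$, we have $b\to\pi/2$ uniformly. Hence $F(r)\to\sin(\pi r/2)$ and $\kappa(r)\to\pi r/2$, uniformly on $[0,1]$. Every $\lambda\notin\drop\cup\{0,1\}$ therefore satisfies $L(\lambda)>0$ for all $\beta$ close to $\bH$. This proves the last assertion. Since $L(0)=L(1)=0$, it also shows that (ii) implies (iii).
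\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The hyperbolic tangent}\label{sec:tanh}

Let $K=K(k)$ and $E=E(k)$ be the complete elliptic integrals of modulus $k\in(0,1)$, and let $k'^2=1-k^2$. Recall that $K$ increases from $\pi/2$ to $\infty$.

\begin{cor}\label{cor:tanh}
Let $\alpha=0$, $f=-\tanh$ and $\beta=K(k)$. Then $\stable$ is given by \eqref{eq:region} with
\begin{equation}\label{eq:heuman}
\kappa(r)=\int_0^r\frac{E-k'^2Ks^2}{\sqrt{(1-s^2)(1-k'^2s^2)}}\,ds .
\end{equation}
The regions $\stable$ increase strictly with $\beta$, and their union is the disc $|\lambda-\frac12|<\frac12$. If $\lambda_2,\dots,\lambda_n$ lie in this disc, there is a threshold $\beta_*(G)\in[\pi/2,\infty)$ such that the synchronous SOPS is unstable for $\pi/2<\beta<\beta_*(G)$ and linearly stable for $\beta>\beta_*(G)$. Otherwise it is linearly stable at no gain.
\end{cor}

\begin{proof}
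The identity $\sn(x-K)=-\cn x/\dn x$ shows that $\tanh p(t)=k\sn(Kt)$ defines the SOPS. With $x=Kt$, we have $b(t-1)=K\dn^2x$ and $b(t)=Kk'^2/\dn^2x$. For a solution of \eqref{eq:ode}, the function $\psi=y_1\dn x$ therefore satisfies Lam\'e's equation
\[
-\psi''+2k^2\sn^2x\,\psi=\mathcal E\psi,\qquad \mathcal E=k^2+k'^2r^2 .
\]
For $0<r<1$, $\mathcal E$ lies in the first band $(k^2,1)$ of this equation. Hermite's Floquet solutions \cite[Chapter XXIII]{WW} are then $\sqrt\Psi\exp(\pm iQ\int dx/\Psi)$, where
\[
\Psi=\dn^2x-k'^2r^2,\qquad Q=k'^2r\sqrt{(1-r^2)(1-k'^2r^2)} .
\]
Their phase increment $\Theta$ over the period $2K$ increases from $0$ to $\pi$ across the band. By the usual formula for the derivative of the rotation number \cite{JM},
\[
\frac{d\Theta}{d\mathcal E}=\frac1{2Q}\int_0^{2K}\Psi\,dx=\frac{E-k'^2r^2K}{Q}.
\]
By \eqref{eq:char}, the multipliers of \eqref{eq:ode} over time 2 are $e^{\pm2i\kappa(r)}$. Hence $\Theta=2\kappa$, which gives \eqref{eq:heuman}.

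Differentiating \eqref{eq:heuman}, with $dE/dk=(E-K)/k$ and $d(k'^2K)/dk=(E-K)/k-kK$, we find
\[
\frac{\partial\kappa}{\partial k}=\frac{(E-K)\,r\sqrt{1-r^2}}{k\sqrt{1-k'^2r^2}}<0,\qquad 0<r<1 .
\]
Also $\kappa(r)\to\arcsin r$ as $k\to1$. The remaining assertions follow from Theorem \ref{thm:4} and Proposition \ref{prop:reduce}.
\end{proof}

\subsection{Systems of DDEs with mean-field coupling}

Let $G^{jk}=(1-\eta)\delta_{jk}+\eta/n$ with $\eta>0$, so that $\lambda_2=\dots=\lambda_n=1-\eta$. Suppose $f$ is odd and satisfies Assumption \ref{ass:S}. By Theorem \ref{thm:3}, the synchronous SOPS is linearly stable if and only if $\eta<1-\lambda_-$. In particular, it is linearly stable for all $\alpha\ge0$, $\beta>\bH$, $n\ge2$ and $0<\eta<1$.

\subsection{Systems of DDEs arranged in a ring}

Let $P$ be the cyclic shift on $\R^n$, where $n\ge3$, and let $f$ be as in the previous example. The symmetric ring $G=(1-\eta)\mathrm{Id}+\frac\eta2(P+P^{-1})$ has eigenvalues $1-\eta(1-\cos\frac{2\pi j}n)$. For $0<\eta<\frac12$, its synchronous SOPS is therefore linearly stable for every $\alpha\ge0$, $\beta>\bH$ and $n$.

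Now let $\alpha=0$ and consider the one-way ring $G=(1-\eta)\mathrm{Id}+\eta P$, with $0<\eta<\frac12$. Its nontrivial eigenvalues $\lambda=1-\eta+\eta e^{2\pi ij/n}$, $1\le j<n$, lie in the Cassini disc and satisfy
\[
|\Im\lambda|=|\cot(\pi j/n)|\,(1-\Re\lambda).
\]
The set $\drop$ is contained in the sector $|\Im\lambda|\le\frac\pi2(1-\Re\lambda)$ and is tangent to both sides of this sector at 1. Since $\cot(\pi/5)<\pi/2<\cot(\pi/6)$, Theorem \ref{thm:4} gives a dichotomy. A ring of at most five units is linearly stable at every gain once $\eta$ is small. A ring of six or more units is unstable near the Hopf bifurcation, however small $\eta$ is. For $f=-\tanh$, such a ring becomes stable at exactly one gain, which \eqref{eq:region} and \eqref{eq:heuman} determine.

\end{document}
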